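\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Outward-biased random walk\\on the high-dimensional\\incipient infinite cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random walk on the incipient infinite cluster of critical percolation on $\mathbb{Z}^d$ that has a bias $\beta>1$ away from the origin in the graph metric. For $d\geq 11$, and for spread-out lattices with $d>6$, we show that the logarithms of its hitting times converge to an extremal process, and that extremal aging occurs. The constants do not depend on the lattice, and are those found by Croydon, Fribergh and Kumagai for critical Galton-Watson trees. We also show that the distance from the origin after $k$ steps, divided by $\log_\beta k$, converges in law to one plus the sum of two independent exponential variables. The corresponding question had been left open even for trees.
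\end{abstract}

\section{Introduction}

A bias can slow a random walk down by driving it into dead-ends. On supercritical Galton-Watson trees and percolation clusters, deep dead-ends are exponentially rare, and a strong bias leads to polynomial slowdown (see \cite{BFGH}, \cite{FH}, \cite{LPP} and the survey \cite{BF}). At criticality there are dead-ends on every scale, and physicists predicted that a bias away from the origin in the graph metric, which they called a topological bias, leads to logarithmic motion \cite{Bunde}. For critical Galton-Watson trees conditioned to survive, this was proved in a precise form by Croydon, Fribergh and Kumagai \cite{CFK}. They found that hitting times are governed by an extremal process, and that the walk exhibits the extremal aging first seen in spin glass models \cite{BG}. They also suggested that similar behaviour should be found on the incipient infinite cluster (IIC) in high dimensions.

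In this article we prove that the main theorems of \cite{CFK} hold for the outward-biased walk on the high-dimensional IIC, with unchanged constants. This is stronger than the usual kind of mean-field universality, in which the constants depend on the lattice. We then determine the limit law of the distance of the walk from the origin, a problem raised for trees in \cite[Remark 1.3]{CFK}. The bias throughout is that of \cite{CFK}. A field pointing in a fixed direction of $\mathbb{R}^d$ gives a different model, in which bends of the backbone also act as traps (see \cite{BD}, \cite{Cro}), and we do not treat it.

\subsection{Biased random walk on the incipient infinite cluster}

Consider bond percolation on $\mathbb{Z}^d$, where the edges join either nearest neighbours, or all pairs with $\|x-y\|_\infty\leq L$. Write $\bP$ for the critical measure, $\cC$ for the cluster of the origin, and $\tau(x):=\bP(x\in\cC)$. Our standing assumption is that
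\begin{equation}\label{hyp}
d>6,\qquad \tau(x)\leq C(1+\|x\|)^{2-d}.
\end{equation}
This holds for the nearest-neighbour lattice when $d\geq11$ (\cite{FvdH}, \cite{Hara}), and for every $d>6$ when $L$ is large \cite{HHS}.

The \emph{level} $|x|$ of a vertex of a cluster is its graph distance from the root within that cluster. We write $\cC|_k$ for the part of $\cC$ up to level $k$, and $\rad\cC$ for the highest level in $\cC$. The IIC is the random infinite graph $\cC^*$ whose law $\bP^*$ is given by
\begin{equation}\label{iic}
\bE^*\phi(\cC^*|_k)=\lim_{p\uparrow p_c}\frac{\bE^p\left(\#\cC\,\phi(\cC|_k)\right)}{\bE^p\#\cC},
\end{equation}
where $\bE^p$ refers to percolation with parameter $p$; see \cite{HHH}, \cite{HJ}. It is also the limit of $\cC$ conditioned to survive to level $n$ (Remark \ref{survive}). The edges that separate the origin from infinity cut $\cC^*$ into a sequence of finite pieces, the \emph{backbone sausages}. We write $\pi(x)$ for the vertex of lowest level in the sausage containing $x$.

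Fix $\beta>1$, give each edge $\{x,y\}$ of $\cC^*$ the conductance $\beta^{|x|\wedge|y|}$, and let $X=(X_k)_{k\geq0}$ be the associated discrete-time random walk started from the origin. Its annealed law is denoted by $\PP$. Let $\Delta_r$ be the first time that $|\pi(X_k)|\geq r$. To describe the limits, take a Poisson point process $\Pi$ on $(0,\infty)^2$ with intensity $x^{-2}dt\,dx$, and set
\[m(t):=\sup\{x:(s,x)\in\Pi,\ s\leq t\},\qquad m^{-1}(t):=\inf\{s:m(s)>t\},\]
with $m(0):=0$. Our first result concerns the hitting times.

\begin{thm}\label{main}
Assume \eqref{hyp}. Under $\PP$, as $n\to\infty$,
\[\left(\frac{\ln_+\Delta_{nt}}{n\ln\beta}\right)_{t\geq0}\to(m(t))_{t\geq0}\]
in distribution in the Skorohod $J_1$ topology on $D([0,\infty),\mathbb{R})$.
\end{thm}

\begin{cor}\label{proj}
Assume \eqref{hyp}. Under $\PP$, the processes $(n^{-1}|\pi(X_{e^{nt}})|\ln\beta)_{t\geq0}$ converge in distribution to $(m^{-1}(t))_{t\geq0}$ in the Skorohod $M_1$ topology.
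\end{cor}

The distance from $X_k$ to the backbone is of the same order as $|\pi(X_k)|$. Moreover, the walk need not be near the bottom of its dead-end, as it can be held up in a smaller dead-end on the way. The next theorem accounts for both effects.

\begin{thm}\label{dist}
Assume \eqref{hyp}. Under $\PP$, as $k\to\infty$,
\[\frac{|X_k|\ln\beta}{\ln k}\to 1+\mathbf{e}_1+\mathbf{e}_2\]
in distribution, where $\mathbf{e}_1,\mathbf{e}_2$ are independent exponential random variables of mean one.
\end{thm}

Finally, we have extremal aging.

\begin{thm}\label{aging}
Assume \eqref{hyp}. If $0<a<b$, then
\[\lim_{n\to\infty}\PP\left(\pi(X_{e^{an}})=\pi(X_{e^{bn}})\right)=\frac ab.\]
\end{thm}

\subsection{Earlier work and the idea of the proof}

The geometry of high-dimensional critical clusters is now well understood. Kozma and Nachmias \cite{KN} found the exponents of the graph metric, and scaling limits for the clusters and for the unbiased walk are the subject of the recent works \cite{BRH}, \cite{CCFK}, \cite{SL}. However, a scaling limit of the cluster does not determine the behaviour of $X$. The walk enters only some of the deep dead-ends, and it makes each choice within a bounded distance of the junction. This thinning affects the constant even on a tree \cite[Theorem 3.14]{CFK}. There it is computed from an exact symmetry between independent branches \cite[Lemmas 3.7 and 3.8]{CFK}. On the lattice, junctions contain cycles and branches must avoid each other, so this symmetry is lost.

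We avoid computing any entrance probability. Instead, we run the walk on the \emph{unconditioned} cluster until it first reaches level $sn$, and cut the cluster at level $tn$ on the route to the point reached. What lies before the cut looks like the IIC, and this gives
\begin{equation}\label{idea}
\PP\left(X\mbox{ does not reach level $sn$ before time }\Delta_{tn}\right)\approx\frac{\bP(\rad\cC\geq sn)}{\bP(\rad\cC\geq(s-t)n)}\approx\frac{s-t}{s}.
\end{equation}
All lattice-dependent constants cancel in the ratio. Theorem \ref{dist} comes from a further step, in which the backbone and the dead-end exchange roles.

To justify \eqref{idea}, we need to know that a finite obstacle changes all long-range survival probabilities by the same factor. We deduce this from a uniqueness theorem for a class of harmonic functions. That theorem is close in spirit to the robust construction of the IIC in \cite{CCHS}, and its proof uses a surgery of the kind introduced by Lyons and Schramm \cite{LS}. The purely geometric facts we prove along the way, such as the second approximation in \eqref{idea}, may overlap with the works just mentioned. We derive them directly, so that the only high-dimensional inputs are \eqref{hyp} and the estimates of \cite{KN}.

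\subsection{Article outline and notes}

Section \ref{struc} develops the geometry. Theorem \ref{main} is proved in Section \ref{hit}, Corollary \ref{proj} and Theorem \ref{aging} in Section \ref{agesec}, and Theorem \ref{dist} in Section \ref{distsec}. The uniqueness theorem is proved in Section \ref{uniqsec}.

Constants $c,C$ may change from line to line. The parameter $n$ need not be an integer, and we omit rounding. We use the BK inequality, and the basic theory of electrical networks as in \cite[Chapter 2]{LP}.

\section{Structure of the incipient infinite cluster}\label{struc}

\subsection{Blocks and stems}

For a finite set $A\subset\mathbb{Z}^d$ and $x\notin A$, let $\bP_{x,A}$ be the law of the critical cluster $\cC$ of $x$ in the lattice with $A$ deleted, rooted at $x$. Since \eqref{hyp} implies the triangle condition, \cite[Theorems 1.2 and 1.3]{KN} give that, uniformly in $x$, $A$ and $r\geq1$,
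\begin{equation}\label{kn}
\bE_{x,A}\#\{y\in\cC:|y|\leq r\}\leq Cr,\qquad\bP_{x,A}(\rad\cC\geq r)\leq\frac Cr,\qquad\bP(\rad\cC\geq r)\geq\frac cr.
\end{equation}
We write $\tau_k$ for the $k$-fold convolution of $\tau$. By \eqref{hyp}, $\tau_k(x)\leq C(1+\|x\|)^{2k-d}$ for $k\leq3$.

A \emph{bridge} of a connected graph is an edge whose removal disconnects it. The components left after removing all bridges are the \emph{blocks}, and $B$ denotes the block of the root. The \emph{future} of a bridge is the subgraph that it separates from the root, rooted at the endpoint of the bridge. A \emph{branch} of a block is the future of a bridge leading out of that block away from the root. Deleting $A$ can only make $B$ and $\cC$ smaller, so the bounds below are uniform in $(x,A)$.

\begin{lem}\label{block}
We have $\bE(\#B)^2<\infty$.
\end{lem}
\begin{proof}
If $y,z\in B$, then there are two edge-disjoint open paths from $0$ to $y$, and two further edge-disjoint open paths from $z$ to their union. The latter end either on the same path or on different ones. Applying the BK inequality, and writing $v$ for the difference of the two endpoints, we find that these cases contribute at most a constant times $\sum_v\tau(v)\tau_2(v)\tau_3(v)$ and $\sum_v\tau_2(v)^3$, respectively. Both summands are $O((1+\|v\|)^{12-3d})$, and $d>6$.
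\end{proof}

Fix $\eta_n\to0$ such that $\eta_nn\geq\sqrt n$ and $\eta_n^{-2}\bE((\#B)^2;\#B\geq\eta_nn)\to0$. A block is \emph{large} if it has at least $\eta_nn$ vertices.

A \emph{stem} from $(x,A)$ is a pair $\gamma=(S,e)$. Here $S$ is a finite connected subgraph that contains $x$ and avoids $A$, and $e=(y,z)$ is an edge with $y\in S$ and $z\notin S\cup A$. We call $z$ the \emph{tip}, and $\ell(\gamma):=|y|+1$ the \emph{length}. The stem \emph{occurs} in $\cC$ if $e$ is a bridge of $\cC$ and $S$ is the part of $\cC$ on the root's side of it. The probability of this is
\[w_{x,A}(\gamma):=\frac{p_c}{1-p_c}\bP_{x,A}(\cC=S),\]
and, given that $\gamma$ occurs, its future has law $\bP_{z,A\cup S}$. Unless stated otherwise, stems start from $(0,\emptyset)$, and we then write $w(\gamma)$.

A stem is a \emph{sausage} if $y$ lies in the root block of $S$. Cutting at the bridges between $x$ and $y$ decomposes any stem into sausages. Its weight is the product of their weights, each computed with the earlier sausages added to $A$. Let $g(\gamma)$ be the length of the last sausage, which is at most the size of that sausage's root block. From the definition and \eqref{kn}, for $\phi\geq0$,
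\begin{equation}\label{w}
\sum_{\rm sausages}w_{x,A}(\gamma)\phi(S)\leq C\bE_{x,A}(\#B\,\phi(\cC)),\quad
\sum_{\ell(\gamma)\leq r}w_{x,A}(\gamma)\leq Cr,\quad
\sum_{{\rm tip}=z}w_{x,A}(\gamma)\leq C\tau(z-x).
\end{equation}

We record four consequences. First, for an integer $r\geq1$, call $\gamma$ an \emph{$r$-stem} if $\ell(\gamma)-g(\gamma)<r\leq\ell(\gamma)$. Each stem is an $r$-stem for $g(\gamma)$ values of $r$. Splitting off the last sausage thus gives, for $J\geq0$,
\begin{equation}\label{gap}
\sum_{r\leq n}\ \sum_{r\text{-stems}}w(\gamma)\one_{\{g(\gamma)>J\}}\leq Cn\,\bE\left((\#B)^2;\#B>J\right).
\end{equation}
Second, summing over the stem that leads to the block, for each $K$,
\begin{equation}\label{large}
\bP_{x,A}(\mbox{some large block has a vertex of level}\leq Kn)\leq CKn\,\bP(\#B\geq\eta_nn)=o(1/n).
\end{equation}
Third, suppose a family $\mathcal{G}$ of rooted graphs satisfies $\bP_{x,A}(\cC\in\mathcal{G})\leq q$ for all $(x,A)$. Summing over the sausage that leads to the branch, we obtain in turn
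\begin{equation}\label{prune}
\bE_{x,A}(\#B;\,B\mbox{ has a branch in }\mathcal{G})\leq Cq,\qquad\bP_{x,A}(B\mbox{ has two branches in }\mathcal{G})\leq Cq^2.
\end{equation}
Finally, any $v\in S$ is joined to a geodesic from $0$ to $y$ by a path that shares no edge with it. So the BK inequality and \eqref{kn} give, for $\psi\geq0$,
\begin{equation}\label{tg}
\sum_{\ell(\gamma)\leq n}w(\gamma)\sum_{v\in S}\psi(v-y)\leq Cn\sum_v\tau_2(v)\psi(v).
\end{equation}

\subsection{The effect of an obstacle}

Put $\rho(v):=\bE(\#B;v\in B)$, which is summable by Lemma \ref{block}, and define
\[U:=\tau*\rho\geq\tau,\qquad I(x,A):=\sum_{v\in A}U(v-x).\]
Note that $\tau_2*U$ is bounded and vanishes at infinity, and that $\tau*U$ is summable along a coordinate axis. We call a bounded, non-negative, translation invariant function $H(x,A)$ \emph{admissible} if
\begin{eqnarray}
|H(x,A)-H(x,A')|&\leq&C\,I(x,A\setminus A')^{1/2}\qquad\mbox{for all }A'\subseteq A,\label{adm1}\\
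H(x,A)&=&\sum_{\rm sausages}w_{x,A}(\gamma)H(z,A\cup S).\label{adm2}
\end{eqnarray}
For a stem from $(0,\emptyset)$, write $H(\gamma):=H(z,S)$. The following result is proved in Section \ref{uniqsec}.

\begin{thm}\label{uniq}
If $H_1,H_2$ are admissible and $H_1(0,\emptyset)=H_2(0,\emptyset)=1$, then $H_1(\gamma)=H_2(\gamma)$ for every stem $\gamma$.
\end{thm}

We first use it to describe the IIC.

\begin{lem}\label{h}
There is an admissible $h\leq1$ with $h(0,\emptyset)=1$ such that, under $\bP^*$, the first $k$ backbone sausages form a given $k$-sausage stem $\gamma$ with probability $w(\gamma)h(\gamma)$.
\end{lem}
\begin{proof}
For $p<p_c$, let $\chi:=\bE^p\#\cC$ and $H^p(x,A):=\chi^{-1}\bE^p_{x,A}\#\cC\in[0,1]$. By the BK inequality, $0\leq H^p(x,A')-H^p(x,A)\leq I(x,A\setminus A')$. Counting the vertices of $\cC$ branch by branch shows that $H^p$ satisfies \eqref{adm2}, with the weights $w^p$ at parameter $p$, up to the term $\chi^{-1}\bE^p_{x,A}\#B$. This term vanishes as $p\uparrow p_c$. The total $w^p$-weight of sausages with more than $J$ vertices is at most $C\bE(\#B;\#\cC>J)$, uniformly in $p$. Hence every subsequential limit $h$ of $H^p$ is admissible, and by Theorem \ref{uniq} all such limits agree on stems.

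Now choose a uniform vertex in the size-biased cluster of \eqref{iic}. The probability that $\gamma$ occurs and has this vertex in its future is $w^p(\gamma)H^p(\gamma)\to w(\gamma)h(\gamma)$. By \eqref{adm2} these limits sum to one over $k$-sausage stems, and such a stem determines the cluster up to level $k-1$.
\end{proof}

Next we show that survival probabilities give rise to the same function.

\begin{lem}\label{obst}
Let $A'\subseteq A$, and let $R_0,R_1$ be the radii of the clusters $\cC_0,\cC_1$ of $x$ in the same configuration with $A'$, respectively $A$, deleted. For $K,\varepsilon>0$,
\[n\bP\left(|R_0\wedge Kn-R_1\wedge Kn|>\varepsilon n\right)\leq C\varepsilon^{-1}I(x,A\setminus A')+o(1),\]
uniformly in $x,A,A'$.
\end{lem}
\begin{proof}
Suppose $R_i\wedge Kn>R_{1-i}+\varepsilon n$, and take a geodesic of $\cC_i$ from $x$ of length $R_i\wedge Kn$. It runs through a chain of blocks of $\cC_0$. As long as these blocks avoid $A\setminus A'$, levels along the geodesic are the same in both clusters. So within $R_{1-i}+1$ steps the geodesic enters a block that meets $A\setminus A'$. By \eqref{large}, we may suppose this block is not large. The geodesic then leaves it by a bridge with at least $\varepsilon n/2$ steps remaining. Thus the future of that bridge has radius at least $\varepsilon n/2$, either as it stands or after deleting $A$. Given the stem, this has probability at most $C/\varepsilon n$. Finally, by \eqref{w}, the stems whose last sausage has a given vertex $v$ in its root block have total weight at most $C\sum_{v'}\tau(v'-x)\rho(v-v')=CU(v-x)$.
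\end{proof}

Let $\mathcal{F}$ be the countable family of functions that vanish on $[0,\delta]$, equal one on $[K,\infty)$ and are linear in between, for rationals $0<\delta<K$. By \eqref{kn}, every sequence of values of $n$ has a subsequence along which the limits
\[H_f(x,A):=\lim n\bE_{x,A}f(\rad\cC/n),\qquad u(s):=\lim n\bP(\rad\cC\geq sn)\]
exist for all $f\in\mathcal{F}$, all $(x,A)$ and all $s>0$. Here $u$ is non-increasing and $c/s\leq u(s)\leq C/s$. \emph{From now on we work along such a subsequence.} This is enough, because the limits in our theorems do not depend on it.

\begin{lem}\label{hf}
For $f\in\mathcal{F}$, the function $H_f$ is admissible, and $H_f(\gamma)=h(\gamma)\int f'(s)u(s)ds$ for every stem $\gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{obst} and \eqref{kn}, for every $\varepsilon>0$,
\begin{equation}\label{cont}
n\left|\bE_{x,A}f(\rad\cC/n)-\bE_{x,A'}f(\rad\cC/n)\right|\leq C_f\left(\varepsilon+\varepsilon^{-1}I(x,A\setminus A')\right)+o(1),
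\end{equation}
uniformly in $x,A,A'$. Optimising over $\varepsilon$ in the limit gives \eqref{adm1}.

Let $f$ vanish on $[0,\delta]$. If $B$ is not large and has at most one branch of radius at least $\delta n/2$, then for large $n$ we have $f(\rad\cC/n)=\sum f((\ell(\gamma)+\rad F_\gamma)/n)$. Here the sum is over the sausages that occur at the root, and $F_\gamma$ is the future of $\gamma$. The case of large $B$ contributes at most $C\bE(\#B;\#B\geq\eta_nn)=o(1/n)$ to the expectation of either side. The case of two such branches contributes at most $C_fn^{-1}\sum w_{x,A}(\gamma)\one_{\{\rad S\geq\delta n/2\}}$, which is $o(1/n)$ since the weights of sausages are summable. Dominated convergence now gives \eqref{adm2}. The last claim follows from Theorem \ref{uniq}, as $H_f(0,\emptyset)=\int f'u>0$.
\end{proof}

\subsection{Deep sausages}

The \emph{base} of a backbone sausage is the level of its root. The \emph{depth} of a vertex $x\in\cC^*$ is $|x|-|\pi(x)|$, and the depth of a sausage is the greatest depth of its vertices. A sausage is \emph{$\varepsilon$-deep} if its depth is at least $\varepsilon n$. A rooted graph is \emph{$(\delta,\varepsilon)$-forked} if it has two vertices at distance at least $\varepsilon n$ from the root that are not joined by a path staying at distance greater than $\delta n$ from the root.

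\begin{lem}\label{sparse}
Let $K,\varepsilon>0$ and $0<\delta\leq\varepsilon/8$, and consider the backbone sausages with base at most $Kn$.\\
(i) With $\bP^*$-probability $1-o(1)$, none has a large root block.\\
(ii) The probability that one is $\varepsilon$-deep is at most $CK/\varepsilon+o(1)$.\\
(iii) The probability that one is $(\delta,\varepsilon)$-forked, or that two $\varepsilon$-deep ones have bases within $\delta n$ of each other, is at most $CK\delta/\varepsilon^2+o(1)$.
\end{lem}
\begin{proof}
Since $h\leq1$, it suffices to bound the weights of the corresponding stems. By \eqref{w}, the part preceding the sausage in question contributes a factor $CKn$. Sausages with a large root block have total weight $o(1/n)$, which gives (i). The root block of any other $\varepsilon$-deep sausage has a branch of radius at least $\varepsilon n/2$. By \eqref{w} and \eqref{prune}, $\varepsilon$-deep sausages therefore have total weight at most $C/\varepsilon n$ for large $n$, which gives (ii). Two nearby $\varepsilon$-deep sausages similarly cost at most $CKn\cdot(\varepsilon n)^{-1}\cdot\delta n\cdot(\varepsilon n)^{-1}$.

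It remains to consider forks. Suppose a cluster is $(\delta,\varepsilon/2)$-forked and has no large block meeting the levels up to $\delta n$. On the routes to the two vertices, the first bridges ending above level $\delta n$ are distinct. Hence some block entered by level $\delta n$ has two branches of radius at least $\varepsilon n/4$. By \eqref{w}, \eqref{large} and \eqref{prune},
\[q:=\sup_{x,A}\bP_{x,A}\left(\cC\mbox{ is $(\delta,\varepsilon/2)$-forked}\right)\leq C\delta/\varepsilon^2n+o(1/n).\]
If a sausage is $(\delta,\varepsilon)$-forked and its root block is not large, then this block has either two branches of radius at least $\varepsilon n/2$, or a $(\delta,\varepsilon/2)$-forked branch. By \eqref{w} and \eqref{prune}, such sausages have total weight at most $C\eta_nn(\varepsilon n)^{-2}+Cq$. This completes the proof of (iii).
\end{proof}

\subsection{Cutting the cluster at a macroscopic level}

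Let $\gamma^{(r)}$ be the unique $r$-stem of $\cC^*$ with an infinite future. Say that an occurring stem \emph{reaches} $sn$ if $g(\gamma)\leq\eta_nn$ and its future contains a vertex of level at least $sn$. Let $a_s(\gamma)$ be the probability of this given that $\gamma$ occurs in $\cC$. Let $b_k(\gamma)$ be the indicator that $\gamma$ has at most $k$ sausages, or that its last $k$ sausages contain more than $\sqrt n$ vertices in total.

\begin{lem}\label{cut}
For each $t>0$ there are integers $r=r_n\sim tn$ such that
\[\sum_{r\text{-stems}}w(\gamma)\left|na_s(\gamma)-u(s-t)h(\gamma)\right|\to0,\qquad\sum_{r\text{-stems}}w(\gamma)b_k(\gamma)\to0,\]
for all $k$ and all $s>t$ such that $u$ is continuous at $s-t$. In particular, for uniformly bounded functions $\phi_n$,
\begin{equation}\label{palm}
n\bE\sum_{r\text{-stems reaching }sn}\phi_n(\gamma)=u(s-t)\bE^*\phi_n(\gamma^{(r)})+o(1).
\end{equation}
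\end{lem}
\begin{proof}
Call a uniformly bounded sequence of functions $\varepsilon_n\geq0$ negligible if $\sum_{\ell(\gamma)\leq Kn}w(\gamma)\varepsilon_n(\gamma)=o(n)$ for all $K$. For $b_k$, this sum is at most $C_k+C_kKn\bE(\#B;\#\cC>\sqrt n/k)$ by \eqref{w}, so $b_k$ is negligible.

We claim that, for $f\in\mathcal{F}$, so is $\varepsilon_n^f(\gamma):=|n\bE_{z,S}f(\rad\cC/n)-H_f(\gamma)|$. Let $S_R$ be the set of vertices of $S$ within Euclidean distance $R$ of $z$. Up to translation there are finitely many pairs $(z,S_R)$, so convergence to $H_f(z,S_R)$ is uniform. By \eqref{cont} and its limit,
\[\varepsilon_n^f(\gamma)\leq 2C_f\left(\varepsilon+\varepsilon^{-1}I(z,S\setminus S_R)\right)+o(1).\]
By \eqref{tg} and the finiteness of $\tau_2*U$, the quantity $n^{-1}\sum_{\ell(\gamma)\leq Kn}w(\gamma)I(z,S\setminus S_R)$ tends to zero as $R\to\infty$, uniformly in $n$. Letting $n\to\infty$, $R\to\infty$ and $\varepsilon\to0$, in this order, proves the claim.

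Combine these countably many sequences, with summable positive coefficients, into one negligible sequence $\varepsilon_n$. By \eqref{gap}, we have $\sum_{r\leq2tn}\sum_{r\text{-stems}}w(\gamma)\varepsilon_n(\gamma)=o(n)$. So we can choose $r\sim tn$ for which the inner sum tends to zero. This gives the assertion about $b_k$.

For the other assertion, the weights $w(\gamma)h(\gamma)$ of the $r$-stems sum to one, and those with $g(\gamma)>\eta_nn$ contribute $o(1)$ by Lemma \ref{sparse}(i). The remaining $r$-stems have length $(t+o(1))n$. It is thus enough to bound the indicator of $[s-t,\infty)$ above and below by members of $\mathcal{F}$, and apply Lemma \ref{hf}.
\end{proof}

We call such an $r$ a \emph{good level} for $t$. For an $r$-stem $\gamma$, let $N_s(\gamma)$ be the number of \emph{other} $r$-stems of the cluster that reach $sn$. Their futures lie in $S$, so this is a function of $\gamma$.

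\begin{lem}\label{u}
For all $s>0$, $u(s)=u(1)/s$.
\end{lem}
\begin{proof}
Let $s<s'$ range over a compact subset of $(0,\infty)$, let $t$ be small, and suppose $s-t$ and $s'-t$ are continuity points of $u$. Take a good level $r$ for $t$, and write $N_s$ for $N_s(\gamma^{(r)})$. Lemma \ref{sparse}, with $K=\delta=2t$ and $\varepsilon=s/2$, shows that for large $n$
\[\bP^*(N_s\geq1)=O(t),\qquad\bP^*(N_s\geq2)=O(t^2).\]
Apply \eqref{palm} with $\phi_n=1/(1+N_s)$. The sum on the left is the indicator that some $r$-stem reaches $sn$. By \eqref{large}, we obtain $u(s)=u(s-t)\bE^*(1/(1+N_s))+o(1)$. With $v:=1/u$, this becomes
\begin{equation}\label{v}
v(s)-v(s-t)=\tfrac12v(s-t)\bP^*(N_s\geq1)+O(t^2)+o(1).
\end{equation}
In particular these increments are $O(t)$. Since $v$ is monotone, it is continuous.

Next, on the event that exactly two $r$-stems of $\cC$ reach $sn$, count how many of the two reach $s'n$. We may sum either over the stem being counted or over its companion. So \eqref{palm} gives
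\[u(s'-t)\bP^*(N_s=1)=u(s-t)\bP^*(N_s=N_{s'}=1)+o(1).\]
Hence the right-hand side of \eqref{v} changes by only $O(t^2)+o(1)$ when $s$ is replaced by $s'$. That is, $v(s)-v(s-t)=v(s')-v(s'-t)+O(t^2)$. Adding $a/t$ such increments and letting $t\to0$, we see that $v(s+a)-v(s)$ does not depend on $s$. Thus $v$ is affine, and $v(0+)=0$ because $u(s)\geq c/s$.
\end{proof}

\section{Hitting times of the biased random walk}\label{hit}

\subsection{Initial random walk estimates}

Define the largest fall of the walk by time $k$, and the highest level it visits by time $\Delta_r$, by
\[W_k:=\max_{i\leq j\leq k}(|X_i|-|X_j|),\qquad M_r:=\max_{k\leq\Delta_r}|X_k|.\]
Note that $\Delta_r$ is the hitting time of the tip of $\gamma^{(r)}$. As the graph lies in the lattice, it has at most $n^C$ vertices of level at most $n^2$. Also, the total conductance at a vertex $x$ is within a constant factor of $\beta^{|x|}$.

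\begin{lem}\label{time}
There is a constant $C$ such that the following hold with $\PP$-probability $1-o(1)$.\\
(i) For all $k\geq1$ up to the hitting time of level $n^2$, we have $|\log_\beta k-W_k|\leq C\ln n$.\\
(ii) For a given deterministic $k=k_n$, if level $n^2$ is not hit by time $k$, then $|X_k|\geq\max_{j\leq k}|X_j|-C\ln n$.
\end{lem}
\begin{proof}
By reversibility, the walk started from $z$ is at $v$ at any given time with probability at most $C\beta^{|v|-|z|}$. Apply this at the first visit to $z$, and take a union bound over $z$ and $v$. This proves (ii). Summing also over times up to $n^{-C}\beta^{|z|-|v|}$ shows that $k\geq n^{-C}\beta^{W_k}$ in (i).

Conversely, start the walk from $z$, and stop it on reaching level $|z|+1$ or $|z|-D$. The resistance from $z$ to this target is at most $C\beta^{D-|z|}$: follow a geodesic towards the origin and, if $D>|z|$, another one outwards. The expected duration is at most this resistance times the total conductance at the vertices of level at most $|z|$. It is thus at most $n^C\beta^D$. By Markov's inequality, with high probability the duration itself obeys such a bound, with a larger $C$, after the first visit to each level up to $n^2$ and for each $D\leq n^2+1$. Summing over levels with $D=W_k+1$ gives $k\leq n^C\beta^{W_k}$.
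\end{proof}

We will use the standard bound in terms of effective resistances,
\begin{equation}\label{res}
P_z(\mbox{the walk hits $A$ before $A'$})\leq R_{\rm eff}(z,A')/R_{\rm eff}(z,A).
\end{equation}

\begin{lem}\label{back}
Fix $K>0$ and $0<\delta<\varepsilon$. The following hold with $\PP$-probability $1-o(1)$.\\
(i) For every $r\leq Kn$, after time $\Delta_r$ the walk only visits sausages with base greater than $r-2\eta_nn$.\\
(ii) In every sausage with base at most $Kn$ that is not $(\delta,\varepsilon)$-forked, if the walk reaches depth $\varepsilon n$, then it visits a deepest vertex before its depth next falls to $\delta n/2$.
\end{lem}
\begin{proof}
By Lemma \ref{sparse}, we may assume that these sausages have no large root block and lie below level $n^2$. The resistance from the tip of $\gamma^{(r)}$ to infinity is at most $C\beta^{-r}$. To violate (i), the walk must recross a bridge of resistance at least $\beta^{-r+\eta_nn}$. So (i) follows from \eqref{res} and a union bound.

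For (ii), let the base be $j$. A vertex of depth $\varepsilon n$ is joined to a deepest vertex by a path of resistance at most $n^C\beta^{-j-\delta n}$. Its resistance to the set of vertices of level at most $j+\delta n/2$ is at least $n^{-C}\beta^{-j-\delta n/2}$. We again apply \eqref{res} and a union bound.
\end{proof}

With high probability, the level of the walk is at least $j-1-2\eta_nn$ between times $\Delta_{j-1}$ and $\Delta_j$, and is at most $j+\eta_nn$ at time $\Delta_j$. Hence, uniformly in $r\leq Kn$,
\begin{equation}\label{wm}
W_{\Delta_r}=\max_{j\leq r}(M_j-j)+o(n).
\end{equation}

\subsection{The highest level visited}

We now make \eqref{idea} precise. Let $\QQ$ be the annealed law of the biased walk on the unconditioned cluster $\cC$. On $\{\rad\cC\geq sn\}$, let $Z$ be the first vertex of level at least $sn$ that the walk visits. If $r\sim tn$ with $t<s$, then by \eqref{large}, outside an event of probability $o(1/n)$, there is a unique $r$-stem with $Z$ in its future, and this stem reaches $sn$. We say that it \emph{leads to} $Z$.

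An \emph{$r$-event} is an event determined by an $r$-stem and the path of the walk until it hits the tip. Under $\PP$ it refers to $\gamma^{(r)}$, and under $\QQ$ to the $r$-stem leading to $Z$. We say that the walk \emph{does not retreat from level $r$} if, between hitting this tip and hitting $Z$, it stays within the future of the stem and a final string of its sausages having at most $\sqrt n$ vertices in total.

\begin{lem}\label{transfer}
Let $0<t<s$, and let $r$ be a good level for $t$. For any $r$-events $\cA_n$,
\[n\QQ\left(\rad\cC\geq sn,\ \cA_n\right)=u(s-t)\PP\left(\cA_n,\ M_r<sn\right)+o(1).\]
Moreover, the $\QQ$-probability that $\rad\cC\geq sn$ and the walk retreats from level $r$ is $o(1/n)$.
\end{lem}
\begin{proof}
Let $\phi_n(\gamma)$ be the probability that the walk on $\gamma$ realises $\cA_n$ and hits the tip before level $sn$. This does not depend on the future of $\gamma$. The $\QQ$-probability that $\gamma$ reaches $sn$, leads to $Z$ and satisfies $\cA_n$ is therefore at most $w(\gamma)a_s(\gamma)\phi_n(\gamma)$.

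For a lower bound, suppose that $\gamma$ reaches $sn$ and $b_k(\gamma)=0$. The resistance from the tip to level $sn$ within the future is at most $C\beta^{-\ell(\gamma)}$. The bridge preceding the last $k$ sausages has resistance at least $\beta^{k-\ell(\gamma)}$, and these sausages are too small to contain a vertex of level $sn$. By \eqref{res}, with probability at least $1-C\beta^{-k}$ the walk from the tip first reaches level $sn$ in the future of $\gamma$, without retreating. So, even with retreats excluded, the probability in question is at least
\[w(\gamma)a_s(\gamma)\left(\phi_n(\gamma)-C\beta^{-k}-b_k(\gamma)\right).\]
Sum over $r$-stems and apply Lemma \ref{cut}, noting that $na_s$ is bounded. Letting $n\to\infty$ and then $k\to\infty$ gives both claims.
\end{proof}

\begin{lem}\label{mart}
Let $0<t_0<\dots<t_k$ have good levels $r_0,\dots,r_k$, and let $s_1\leq\dots\leq s_k$ satisfy $s_j>t_j$. For any $r_0$-events $\cA_n$,
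\[\PP\left(\cA_n,\ M_{r_j}<s_jn\mbox{ for }1\leq j\leq k\right)=\PP\left(\cA_n,\ M_{r_0}<s_1n\right)\prod_{j=1}^k\frac{s_j-t_j}{s_j-t_{j-1}}+o(1).\]
Furthermore, the finite-dimensional distributions of $(M_{nt}/n)_{t>0}$ converge to those of
\[M(t):=\sup\{s+x:(s,x)\in\Pi,\ s\leq t\}.\]
\end{lem}
\begin{proof}
An $r_0$-event is also an $r_1$-event. Applying Lemma \ref{transfer} at both levels gives
\[u(s_1-t_1)\PP(\cA_n,M_{r_1}<s_1n)=u(s_1-t_0)\PP(\cA_n,M_{r_0}<s_1n)+o(1).\]
By Lemma \ref{u}, this is the case $k=1$, and the general case follows by induction. Lemma \ref{transfer} with the sure event also shows that $\PP(M_{r_0}<sn)\to u(s)/u(s-t_0)=(s-t_0)/s$. Thus, now setting $t_0=0$,
\[\PP\left(M_{r_j}<s_jn\mbox{ for }1\leq j\leq k\right)\to\prod_{j=1}^k\frac{s_j-t_j}{s_j-t_{j-1}}=\exp\Big(-\sum_{j=1}^k\int_{t_{j-1}}^{t_j}\frac{dt}{s_j-t}\Big).\]
This is the probability that $M(t_j)<s_j$ for all $j$. Since $M_r$ is monotone in $r$ and the limit is continuous in the $t_j$, we may replace $r_j$ by $nt_j$.
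\end{proof}

\begin{rem}\label{survive}
Take $s=1$ in Lemma \ref{transfer}, let $\cA$ depend only on the first $k$ levels of the cluster, and let $t\downarrow0$. We find that $\bP(\cA\,|\rad\cC\geq n)\to\bP^*(\cA)$.
\end{rem}

\subsection{Proof of the limit theorem for hitting times}

\begin{proof}[Proof of Theorem \ref{main}]
Set $m_n(t):=n^{-1}\max_{j\leq nt}(M_j-j)$. By Lemma \ref{time}(i), \eqref{wm} and the tightness of $M_{Kn}/n$, it is enough to show that $m_n\to m$ in the $J_1$ topology. As $M_j$ is monotone, restricting the maximum to a grid of mesh $\delta n$ changes $m_n$ by at most $\delta$. So Lemma \ref{mart} gives convergence of finite-dimensional distributions to those of $\sup_{s\leq t}(M(s)-s)=m(t)$.

For tightness, fix $K,\varepsilon$ and $\delta\leq\varepsilon/8$. We work on the event that the conclusions of Lemmas \ref{sparse}(i) and \ref{back} hold and the event of Lemma \ref{sparse}(iii) does not occur. This has probability at least $1-CK\delta/\varepsilon^2-o(1)$. Say that the walk \emph{penetrates} a sausage when it first reaches depth $\varepsilon n$ there. Let $n\tilde m_n(t)$ be the greatest depth of a sausage penetrated before time $\Delta_{nt}$, or zero if there is none.

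Clearly $m_n\leq\tilde m_n+\varepsilon+o(1)$. Conversely, a sausage penetrated between times $\Delta_{j-1}$ and $\Delta_j$ has base $j-o(n)$, and a deepest vertex of it is visited before time $\Delta_j$. Thus
\begin{equation}\label{tilde}
\sup_{t\leq K}|m_n(t)-\tilde m_n(t)|\leq\varepsilon+o(1).
\end{equation}
The jumps of the step function $\tilde m_n$ in $[0,K]$ are at least $\delta/2$ apart. By Lemma \ref{sparse}(ii), there is one in $[0,\delta]$ with probability at most $C\delta/\varepsilon+o(1)$. Letting $\delta\to0$ and then $\varepsilon\to0$ verifies the modulus criterion for $J_1$ tightness.
\end{proof}

\section{Extremal aging}\label{agesec}

Aging follows once we know which sausage holds the walk at a given time.

\begin{proof}[Proof of Theorem \ref{aging} and Corollary \ref{proj}]
By rescaling $n$, we may consider times of the form $\beta^{an}$. Fix $a>0$. If $K$ is large and $\zeta$ is small, then with probability close to one $m(K)>a$ and $m$ takes no value in $[a-3\zeta,a+3\zeta]$. Use the notation of the previous proof, with $\varepsilon<\zeta$ and $\delta$ small. By $J_1$ convergence and \eqref{tilde}, with probability close to one, $\tilde m_n$ jumps over $[a-\zeta,a+\zeta]$ before time $K$.

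Let $S_a$ be the first penetrated sausage of depth greater than $an$, and let $\sigma$ be the time of penetration. On the above event, the depth of $S_a$ is at least $(a+\zeta)n$, and every vertex visited by time $\sigma$ has depth at most $(a-\zeta)n$. Lemma \ref{back}(i) then gives $W_\sigma\leq(a-\zeta)n+o(n)$, so $\sigma<\beta^{an}$ by Lemma \ref{time}(i). After time $\sigma$, the walk visits a deepest vertex of $S_a$ before leaving it. Its exit thus requires a fall of at least $(a+\zeta)n-o(n)$, and by Lemma \ref{time}(i) takes place after time $\beta^{an}$. Hence $X_{\beta^{an}}\in S_a$ with probability arbitrarily close to one.

Applying this to both $a$ and $b$, we see that the probability in Theorem \ref{aging} converges to the probability that $m$ jumps over $[a,b]$. This is the probability that the first point of $\Pi$ with $x>a$ also has $x>b$, which is $a/b$.

Similarly, the base of $S_a$ divided by $n$ is within $o(1)$ of the time at which $\tilde m_n$ first exceeds $a$. This gives convergence of the finite-dimensional distributions in Corollary \ref{proj}. By Lemma \ref{back}(i), the process $|\pi(X_k)|$ stays within $o(n)$ of its running maximum until time $\Delta_{Kn}$. For monotone processes, convergence at a dense set of times including zero implies $M_1$ convergence \cite[Corollary 12.5.1]{Whitt}, and the corollary follows.
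\end{proof}

\section{Distance from the origin}\label{distsec}

By Lemma \ref{time}, the level of the walk at time $\beta^{an}$ is essentially the highest level it reaches before falling by $an$. In this section we find the law of that level. Fix $a>0$. For each $t>0$, choose a good level $r(t)$, and write
\[\Delta(t):=\Delta_{r(t)},\qquad\cW_t:=\{W_{\Delta(t)}<an\}.\]
Let $\cD_t$ be the event that the walk reaches level $(t+a)n$, and that $W_k<an$ at the first time $k$ that it does so. We say that $\cD_t$ occurs at this time. Under $\QQ$, the vertex $Z$ is now defined with $s=t+a$.

\begin{lem}\label{d1}
Let $0<\theta\leq t$. For any $r(\theta)$-events $\cA_n$,
\[n\QQ(\cD_t\cap\cA_n)=u(a)e^{-(t-\theta)/a}\PP(\cA_n\cap\cW_\theta)+o(1).\]
Moreover, $\PP(\cD_t\mbox{ occurs after }\Delta(t))\to e^{-t/a}$.
\end{lem}
\begin{proof}
Let $0<\zeta<a$, and divide $[\theta,t+\zeta]$ into equal intervals $[t_{j-1},t_j]$ of small length $\delta$. On $\cW_\theta$, by Lemmas \ref{sparse}(i) and \ref{back}(i), the event $\cW_{t+\zeta}$ lies between the two events
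\[\{M_{r(t_j)}<(t_j+a\pm2\delta)n\mbox{ for all }j\geq1\},\]
up to probability $o(1)$. Apply Lemma \ref{mart} to these. On $\cW_\theta$ we have $M_{r(\theta)}\leq(\theta+a+o(1))n$, and $M(\theta)$ has a bounded density. So the constraint on $M_{r(\theta)}$ in that lemma costs only $O(\delta)$. Letting $\delta\to0$ gives
\[\PP(\cA_n\cap\cW_{t+\zeta})=e^{-(t+\zeta-\theta)/a}\PP(\cA_n\cap\cW_\theta)+o(1).\]
For the same reason, replacing $\cW_{t+\zeta}$ by $\mathcal{V}:=\cW_{t+\zeta}\cap\{M_{r(t+\zeta)}<(t+a)n\}$ changes the left-hand side by $O(\zeta)+o(1)$.

Under $\QQ$, a walk that does not retreat from level $r(t+\zeta)$ cannot complete a fall of $an$ between hitting the tip and hitting $Z$. So Lemma \ref{transfer} gives $n\QQ(\cD_t\cap\cA_n)=u(a-\zeta)\PP(\cA_n\cap\mathcal{V})+o(1)$. Letting $\zeta\to0$ proves the first claim. The event in the second claim is contained in $\cW_t$ and, by Lemma \ref{back}(i), contains $\mathcal{V}$ up to probability $o(1)$. Since $\PP(\cW_t)\to e^{-t/a}$ by \eqref{wm} and the convergence of $m_n$, this claim follows too.
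\end{proof}

\begin{lem}\label{d2}
For $t>0$, we have $\PP(\cD_t)\to(1+t/a)e^{-t/a}$.
\end{lem}
\begin{proof}
For $0<\theta\leq t$, let $G(\theta,t):=\PP(\cD_t\mbox{ occurs before }\Delta(\theta))$, and set $G(0,t):=0$. By Lemma \ref{d1}, we need to show that $G(t,t)\to(t/a)e^{-t/a}$. We first prove that
\begin{equation}\label{semi}
G(\theta,t)=e^{-(t-\theta)/a}G(\theta,\theta)+o(1).
\end{equation}

Write $r=r(\theta)$ and take $s'$ large. Let $\cA_n$ be the $r$-event that $N_{s'}(\gamma)=1$ and the walk hits the tip of $\gamma$ before the tip of the other $r$-stem $\gamma'$ that reaches $s'n$. The tip of $\gamma'$ lies in a sausage of $\gamma$ with more than $\sqrt n$ vertices. So, in the absence of a retreat, $\cD_t\cap\cA_n$ is the event that some $r$-stem $\gamma'$ reaching $s'n$ has the following two properties: $\cD_t$ occurs before the tip of $\gamma'$ is hit, and every other $r$-stem reaching $s'n$ has $Z$ in its future.

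There is at most one such $\gamma'$, and the probability of these properties does not depend on its future. We may therefore apply \eqref{palm} to $\gamma'$, which now plays the role of the backbone. By Lemma \ref{sparse}(ii), the second property fails with probability $O(1/s')$ under $\PP$. Thus
\[n\QQ(\cD_t\cap\cA_n)=u(s'-\theta)\left(G(\theta,t)+O(1/s')\right)+o(1).\]
The event $\cA_n$ does not depend on $t$. So by Lemma \ref{d1}, the left-hand side is $e^{-(t-\theta)/a}$ times its value at $t=\theta$, up to $o(1)$. Letting $n\to\infty$ and then $s'\to\infty$ yields \eqref{semi}.

Now let $t_j:=j\delta$, where $\delta=t/k$ is small. Telescoping and using \eqref{semi}, we get
\begin{equation}\label{tele}
G(t,t)=\sum_{j=1}^ke^{-(t-t_j)/a}\,\PP\left(\cD_{t_j}\mbox{ occurs between $\Delta(t_{j-1})$ and }\Delta(t_j)\right)+o(1),
\end{equation}
where $\Delta(0):=0$. Up to probability $o(1)$, the $j$th event is contained in
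\[\mathcal{E}_j:=\cW_{t_{j-1}}\cap\{M_{r(t_j)}\geq(t_j+a)n\},\]
and Lemma \ref{mart} gives $\PP(\mathcal{E}_j)\to e^{-t_{j-1}/a}\delta/(a+\delta)$.

Suppose $\mathcal{E}_j$ holds but the $j$th event in \eqref{tele} does not. Then the first fall of $an$ is completed between $\Delta(t_{j-1})$ and $\Delta(t_j)$, and before level $(t_j+a)n$ is reached. This can happen for only one $j$. The fall ends below level $t_jn$ and, by Lemma \ref{back}(i), starts above level $(t_{j-1}+a-o(1))n$. Since the law of $M(t_{j-1})$ has no atom at $t_{j-1}+a$, we may suppose that it starts after $\Delta(t_{j-1})$. Its starting point then has depth at least $an/2$, in a sausage with base in $[t_{j-1}n-o(n),t_jn+o(n)]$.

Unless this sausage is $(4\delta,a/2)$-forked, Lemma \ref{back}(ii) shows that one of its deepest vertices is visited before the fall is completed. Level $(t_j+a)n$ must then be reached in a second $(a/2)$-deep sausage with base in the same interval. By Lemma \ref{sparse}(iii), these possibilities have total probability $O(\delta)+o(1)$. Hence \eqref{tele} gives $G(t,t)=(t/a)e^{-t/a}+O(\delta)+o(1)$, and we let $\delta\to0$.
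\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Put $n=\log_\beta k$, and let $x>1$ and $0<\zeta<\min(1,x-1)$. By Lemma \ref{time}(i), the following hold with high probability. If level $xn$ is reached before a fall of $(1-\zeta)n$, then it is reached by time $k$. If it is reached by time $k$, then it is reached before a fall of $(1+\zeta)n$. Applying Lemma \ref{d2} with $a=1\pm\zeta$ and $t=x-a$, and letting $\zeta\to0$, we obtain
\[\PP\Big(\max_{j\leq k}|X_j|\geq xn\Big)\to xe^{-(x-1)}.\]
This is the tail of $1+\mathbf{e}_1+\mathbf{e}_2$. By Lemma \ref{time}(ii), the maximum may be replaced by $|X_k|$.
\end{proof}

\section{A uniqueness theorem for admissible functions}\label{uniqsec}

It remains to prove Theorem \ref{uniq}. The argument uses only the estimates that precede its statement.

Let $H:=(H_1+H_2)/2$. By \eqref{adm2}, there is a law $\mu$ for an infinite sequence of sausages under which the stem $\gamma_k$ formed by the first $k$ of them equals $\gamma$ with probability $w(\gamma)H(\gamma)$. For each $r$, exactly one $\gamma_k$ is an $r$-stem. Set $Y:=H_1/(H_1+H_2)$. Then $Y(\gamma_k)$ is a bounded martingale under $\mu$, with a limit $Y_\infty$. If $Y_\infty$ is constant, then $Y(\gamma)=1/2$ whenever $H(\gamma)>0$, and the theorem follows. So suppose that there are $a<b$ with
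\[2q:=\mu(Y_\infty<a)>0,\qquad\mu(Y_\infty>b)>0.\]
We will find a stem that forces $Y>b$ when it is grafted onto a typical cluster, and use it to contradict the convergence of the martingale. Let $e_1$ be the first unit vector, and $\Lambda:=\{-je_1:j\geq0\}$.

\begin{lem}\label{seed}
There are a stem $\gamma_*=(S_*,e_*)$ with tip $z_*\notin\Lambda$, and a constant $c_*>0$, with the following property. If $A\supseteq S_*$ is finite, $z_*\notin A$ and $I(z_*,A\setminus(S_*\cup\Lambda))\leq c_*$, then $H(z_*,A)\geq c_*$ and $Y(z_*,A)>b$.
\end{lem}
\begin{proof}
Let $z_k$ be the tip of $\gamma_k$. By \eqref{w}, the expectation of $\sum_kI(z_k,\Lambda)$ is at most $C\sum_{v\in\Lambda}(\tau*U)(v)<\infty$. So $I(z_k,\Lambda)\to0$ almost surely. In particular $z_k\notin\Lambda$ eventually, since $U(0)\geq1$.

By \eqref{gap} with $J=0$, the expected number of $r\leq n$ whose $r$-stem has $H<\varepsilon$ is at most $C\varepsilon n$. Fatou's lemma gives $\mu(H(\gamma_k)\to0)\leq C\varepsilon$ for every $\varepsilon$, so $\limsup H(\gamma_k)>0$ almost surely.

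Hence there is a sequence of stems along which $H$ is bounded away from zero, $Y$ converges to a number greater than $b$, and $I(z,\Lambda)\to0$. By \eqref{adm1} for $H_1$ and $H_2$, any sufficiently late member of this sequence has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
For all large $k$, we can choose a finite set $\Gamma$ of $k$-sausage stems, each with $Y<a$, such that $\mu(\gamma_k\in\Gamma)\geq q$. The constants $J,R,c_1,c_2,c_3$ below do not depend on $k$, and $n$ is taken large depending on $k$.

The sum of $w(\gamma)H(\gamma)$, over $r\leq n$ and over $r$-stems extending a member of $\Gamma$, is at least $q(n-O(1))$. Now $H$ is bounded, and by \eqref{gap} we may discard the stems with $g(\gamma)>J$ for a large constant $J$. Each remaining stem is counted at most $J$ times. So the stems of length at most $2n$ that extend a member of $\Gamma$ have total weight at least $2c_1n$, with $c_1>0$.

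For such a stem $(S,(y,z))$, put $x:=y+Re_1$, and consider the following conditions.
\begin{itemize}
\item[(a)] $S$ is disjoint from $x+(S_*\cup\{z_*\})$, and $I(x+z_*,S)\leq c_*$.
\item[(b)] Every vertex of $S$ on the segment $[y,x]$ lies outside the first $k$ sausages, and has level at most $3n$.
\end{itemize}
By \eqref{tg}, the stems violating (a) have weight at most
\[Cn\Big(\sum_{v\in S_*\cup\{z_*\}}\tau_2(Re_1+v)+c_*^{-1}(\tau_2*U)(Re_1+z_*)\Big).\]
We fix $R$ so large that this is less than $c_1n/2$.

The first part of (b) can only fail when $y$ lies in a fixed finite set, and such stems have weight $O(1)$. If the second part fails, then some $y+je_1$ with $j\leq R$ is joined to a geodesic from $0$ to $y$ by a simple path of length at least $n$ that shares no edge with it. By the BK inequality and \eqref{kn}, such stems have weight at most
\[Cn\sum_{j\leq R}\sum_v\tau(v)\bP\left(\mbox{a simple open path of length at least $n$ joins $v$ to }je_1\right).\]
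Critical clusters are finite and $\tau_2<\infty$, so this is $o(n)$ by dominated convergence. Thus the stems satisfying both (a) and (b) have total weight at least $c_1n$.

Take one of them. Going from $y$ to $x$, let $y'$ be the last vertex of $S$ on the segment, and let $x'$ be the first vertex of $x+S_*$ after $y'$. Define a new stem by
\[\gamma':=\left(S\cup[y',x']\cup(x+S_*),\ x+e_*\right).\]
We have added a bounded number of vertices, so $w(\gamma')\geq c_2w(\gamma)$. The tip of $\gamma'$ determines $y$, so each $\gamma'$ arises from at most $CR$ stems $\gamma$. By (b), the stem $\gamma'$ has length at most $4n$, and has the same first $k$ sausages as $\gamma$. Since $[y',x']\subset x+\Lambda$, condition (a) and Lemma \ref{seed} give $H(\gamma')\geq c_*$ and $Y(\gamma')>b$.

Summing $w(\gamma')H(\gamma')$ over the new stems, we conclude that
\[\sum_{j>k}\mu\left(Y(\gamma_k)<a,\ Y(\gamma_j)>b,\ \ell(\gamma_j)\leq4n\right)\geq c_3n.\]
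Only indices $j\leq4n$ contribute, so $\mu(Y(\gamma_k)<a,\ \sup_{j>k}Y(\gamma_j)>b)\geq c_3/4$ for all large $k$. This contradicts the almost sure convergence of $Y(\gamma_k)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
M.~Barma and D.~Dhar, \emph{Directed diffusion in a percolation network}, J. Phys. C \textbf{16} (1983), 1451--1458.

\bibitem{BF}
G.~Ben~Arous and A.~Fribergh, \emph{Biased random walks on random graphs}, Probability and statistical physics in St. Petersburg, Proc. Sympos. Pure Math., vol.~91, Amer. Math. Soc., 2016, pp.~99--153.

\bibitem{BFGH}
G.~Ben~Arous, A.~Fribergh, N.~Gantert, and A.~Hammond, \emph{Biased random walks on Galton-Watson trees with leaves}, Ann. Probab. \textbf{40} (2012), 280--338.

\bibitem{BG}
G.~Ben~Arous and O.~G\"un, \emph{Universality and extremal aging for dynamics of spin glasses on subexponential time scales}, Comm. Pure Appl. Math. \textbf{65} (2012), 77--127.

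\bibitem{BRH}
A.~Blanc-Renaudie and T.~Hutchcroft, \emph{Super-Brownian limits and the $k$-point function for high-dimensional percolation}, Preprint, arXiv:2607.22387.

\bibitem{Bunde}
A.~Bunde, S.~Havlin, H.~E. Stanley, B.~Trus, and G.~H. Weiss, \emph{Diffusion in random structures with a topological bias}, Phys. Rev. B \textbf{34} (1986), 8129.

\bibitem{CCFK}
M.~Cabezas, D.~A. Croydon, A.~Fribergh, and N.~Kawamoto, \emph{Range convergence and sharp one-arm asymptotics for the critical percolation cluster in high dimensions}, Preprint, arXiv:2607.24561.

\bibitem{CCHS}
S.~Chatterjee, P.~Chinmay, J.~Hanson, and P.~Sosoe, \emph{Robust construction of the incipient infinite cluster in high dimensional critical percolation}, Preprint, 2025.

\bibitem{Cro}
D.~A. Croydon, \emph{Slow movement of a random walk on the range of a random walk in the presence of an external field}, arXiv:1203.0405.

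\bibitem{CFK}
D.~A. Croydon, A.~Fribergh, and T.~Kumagai, \emph{Biased random walk on critical Galton-Watson trees conditioned to survive}, Probab. Theory Related Fields \textbf{157} (2013), 453--507.

\bibitem{FvdH}
R.~Fitzner and R.~van~der Hofstad, \emph{Mean-field behavior for nearest-neighbor percolation in $d>10$}, Electron. J. Probab. \textbf{22} (2017), no.~43.

\bibitem{FH}
A.~Fribergh and A.~Hammond, \emph{Phase transition for the speed of the biased random walk on the supercritical percolation cluster}, Comm. Pure Appl. Math. \textbf{67} (2014), 173--245.

\bibitem{Hara}
T.~Hara, \emph{Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals}, Ann. Probab. \textbf{36} (2008), 530--593.

\bibitem{HHS}
T.~Hara, R.~van~der Hofstad, and G.~Slade, \emph{Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models}, Ann. Probab. \textbf{31} (2003), 349--408.

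\bibitem{HHH}
M.~Heydenreich, R.~van~der Hofstad, and T.~Hulshof, \emph{High-dimensional incipient infinite clusters revisited}, J. Stat. Phys. \textbf{155} (2014), 966--1025.

\bibitem{HJ}
R.~van~der Hofstad and A.~A. J\'arai, \emph{The incipient infinite cluster for high-dimensional unoriented percolation}, J. Stat. Phys. \textbf{114} (2004), 625--663.

\bibitem{KN}
G.~Kozma and A.~Nachmias, \emph{The Alexander-Orbach conjecture holds in high dimensions}, Invent. Math. \textbf{178} (2009), 635--654.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres, \emph{Biased random walks on Galton-Watson trees}, Probab. Theory Related Fields \textbf{106} (1996), 249--264.

\bibitem{LP}
R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem{LS}
R.~Lyons and O.~Schramm, \emph{Indistinguishability of percolation clusters}, Ann. Probab. \textbf{27} (1999), 1809--1836.

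\bibitem{SL}
\emph{Scaling limits of random walks on critical percolation clusters}, Preprint, arXiv:2612.14042.

\bibitem{Whitt}
W.~Whitt, \emph{Stochastic-process limits}, Springer-Verlag, New York, 2002.

\end{thebibliography}
\end{document}
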